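# A Van Benthem Theorem for Monadic NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janin and Lenzi showed that, over arbitrary structures, the bisimulation-invariant fragment of existential monadic second-order logic is the greatest-fixed-point fragment of the modal μ-calculus. Over finite structures, where this logic is called monadic NP, Dawar and Janin obtained partial results in 2004. We prove that the characterization holds over finite structures, with an effective translation. It follows that one can decide whether a μ-calculus formula defines a monadic NP property. It also follows that the bisimulation-invariant properties in monadic NP ∩ monadic co-NP are exactly those of basic modal logic. We give the corresponding results for team semantics.

## 1 Introduction

Monadic NP consists of the properties of finite structures that can be verified by guessing finitely many sets and checking a first-order condition. It is one of the few fragments of NP for which unconditional lower bounds are known. Fagin [9] proved that it does not contain connectivity. Ajtai and Fagin [1] proved that it does not contain directed reachability, although it does contain undirected reachability.

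Directed reachability is invariant under bisimulation, and invariant properties are often described exactly by a modal language. Van Benthem [4] identified the invariant fragment of first-order logic with modal logic. Janin and Walukiewicz [12] identified that of monadic second-order logic (MSO) with the μ-calculus. Janin and Lenzi [11] then showed that *existential* MSO corresponds to the ν-fragment, in which only greatest fixed points occur.

These theorems do not transfer automatically to finite structures, since a sentence may be invariant on finite models only. The finite version of the first is due to Rosen [17]. Pflueger, Marti and Kostylev [16] proved a finite characterization for monadic least fixed-point logic under two-way bisimulation. After partial results by Blumensath and Wolf [5], the finite version of the Janin–Walukiewicz theorem was proved by Colcombet, Doumane and Kuperberg [6].

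The finite version of the third theorem was studied by Dawar and Janin [7]. They showed that it fails on finite unary systems (lassos), where invariant monadic NP is as expressive as the whole μ-calculus. For arbitrary finite systems they obtained a partial description in terms of tiling systems. By [6], we now know that every invariant monadic NP property is definable by *some* μ-calculus formula. To our knowledge, it has remained open which formulas arise.

We settle this question. For a property $P$ of finite pointed Kripke models, the following are equivalent:

1. $P$ is expressible in the ν-fragment;
2. $P$ is in monadic NP and is bisimulation-invariant;
3. $P$ is MSO-definable, and every failure of $P$ is witnessed at finite depth.

The main new implication is from 2 to 1. It turns the Ajtai–Fagin theorem (without built-in relations) into a classification: *every* μ-calculus property outside the ν-fragment is outside monadic NP.

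Our method comes from the van Benthem theorem for modal team logic by Kontinen, Müller, Schnoor and Vollmer [13], which builds on Otto [15]. They pad a model with copies that bisimulation cannot detect, use locality to alter edges without affecting a first-order sentence, and express the resulting invariance by Hintikka formulas. In monadic NP the guessed sets can colour the copies differently. We overcome this by applying locality twice, with a change of bisimilar representative in between. The proof does not use [6] or [11].

## 2 Preliminaries

We fix a finite set $\mathrm{Prop}$ of propositional variables. A *Kripke model* is a triple $M=(W,R,\pi)$ with $R\subseteq W\times W$ and $\pi\colon\mathrm{Prop}\to2^W$. **All models are finite unless stated otherwise.** We write $R(w)$ for the set of successors of $w$, and $\ell(w)\subseteq\mathrm{Prop}$ for its *label*, the set of variables true at $w$.

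A *pointed model* $(M,w)$ has a distinguished world, its *root*. As in [1, 17], worlds need not be reachable from the root. A *property* is an isomorphism-closed class of pointed models.

A *bisimulation* is a relation between two models such that related worlds have the same label, and every successor of either world is related to some successor of the other. We write $\rightleftharpoons$ for bisimilarity of pointed models. Worlds are $0$-bisimilar if they have the same label. They are $(k+1)$-bisimilar if, in addition, every successor of either is $k$-bisimilar to a successor of the other. We denote $k$-bisimilarity by $\rightleftharpoons_k$. It preserves modal formulas of depth at most $k$.

**Definition 2.1.** A property $P$ is *closed* if for every $(M,w)\notin P$ there is a $k$ such that no member of $P$ is $k$-bisimilar to $(M,w)$.

Closed properties are bisimulation-invariant, because bisimilar models are $k$-bisimilar for every $k$.

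We regard a pointed model as a first-order structure with an edge relation, a unary predicate for each variable, and a constant for the root. A property is in *monadic NP* if it is defined by a sentence $\exists X_1\dots\exists X_m\,\psi$, where the $X_i$ range over sets and $\psi$ is first-order. It is in *monadic co-NP* if its complement is in monadic NP.

The *ν-formulas* are the formulas without free fixed-point variables generated by
$$\varphi::=\top\mid\bot\mid p\mid\neg p\mid X\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Diamond\varphi\mid\Box\varphi\mid\nu X.\varphi .$$

We mostly work with finite *systems of equations* $X_i=\alpha_i$, where the $\alpha_i$ are generated by this grammar without $\nu$. The variable $X_i$ denotes the corresponding component of the greatest solution. Such components define exactly the same properties as ν-formulas [2]. The greatest solution contains every *post-fixed point*, that is, every tuple of sets $\bar A$ with $A_i\subseteq\alpha_i(\bar A)$ for all $i$.

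The *approximants* of a system are the modal formulas
$$X_i^0=\top,\qquad X_i^{k+1}=\alpha_i[\bar X^k/\bar X].$$
By monotonicity, $X_i$ implies $X_i^{k+1}$, which implies $X_i^k$. On each finite model, $X_i$ and $X_i^k$ agree for all sufficiently large $k$.

We also use that the μ-calculus is decidable and has the finite model property [19].

## 3 Main Result: Expressiveness of Monadic NP

**Theorem 3.1.** *For every property $P$ of finite pointed models, the following are equivalent:*

*(i) $P$ is expressed by a ν-formula.*

*(ii) $P$ is in monadic NP and is bisimulation-invariant.*

*(iii) $P$ is MSO-definable and closed.*

*Moreover, given a monadic NP sentence that is bisimulation-invariant over finite models, one can compute a ν-formula equivalent to it over finite models.*

Section 3.1 associates a candidate ν-formula $\varphi_P$ with every invariant MSO property $P$. Section 3.2 reduces its correctness to a statement about paths and a single loop, and Section 3.3 proves that statement. Table 1 lists the objects involved.

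| Notation | Meaning | Defined in |
|---|---|---|
| $Q$, $F$ | The types for $P$, and those contained in $P$ | Definition 3.2 |
| $\delta$ | Computes a type from a label and the successor types | Lemma 3.3 |
| $\varphi_P$ | The candidate ν-formula | Definition 3.4 |
| $N\otimes H$ | The model $N$, unfolded along a control graph $H$ | Definition 3.6 |

*Table 1: Notation for the proof of Theorem 3.1.*

### 3.1 Types and Hintikka Systems

In this subsection and the next, $P$ is MSO-definable and bisimulation-invariant. We begin with a standard use of the composition method (compare [5]).

A *context* $C$ consists of a pointed model and a set $U$ of its worlds. To form $C[M,w]$, take the disjoint union of this model with $M$ and add an edge from every world of $U$ to $w$. The root is that of $C$.

**Definition 3.2.** Two pointed models have the same *type* if they agree on membership in $P$, and still agree after insertion into any context. Let $Q$ be the set of types, and let $F\subseteq Q$ be the set of types contained in $P$. We write $\mathrm{tp}(M,w)$ for the type of $(M,w)$, and fix a representative $(M_q,w_q)$ of each $q\in Q$.

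**Lemma 3.3.** *The set $Q$ is finite, and bisimilar pointed models have the same type. There is a function $\delta\colon2^{\mathrm{Prop}}\times2^Q\to Q$ such that every pointed model satisfies*
$$\mathrm{tp}(M,w)=\delta\bigl(\ell(w),\{\mathrm{tp}(M,v)\mid v\in R(w)\}\bigr).$$

*Proof.* Let $P$ be defined by an MSO sentence of quantifier rank $k$. Suppose that $(M,w)$ and $(M',w')$ are MSO-equivalent up to rank $k$. Then so are $C[M,w]$ and $C[M',w']$: Duplicator copies moves in $C$ and follows her winning strategy in the other part. This works because every edge between the parts ends in the root of the inserted model. There are finitely many rank-$k$ classes, so $Q$ is finite.

Insertion into a context preserves bisimilarity, which gives the second assertion.

For a label $a$ and a finite list $L$ of pointed models, let $a\langle L\rangle$ be their disjoint union together with a new root, labelled $a$, whose successors are the old roots. As a function of one entry of $L$, both $a\langle L\rangle$ and $C[a\langle L\rangle]$ are insertions into a context. Replacing an entry by one of the same type therefore preserves the type of $a\langle L\rangle$. Permuting or repeating entries preserves it too, since the result is bisimilar.

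Thus the type of $a\langle L\rangle$ depends only on $a$ and the set $S$ of types occurring in $L$. Call it $\delta(a,S)$. Finally, $(M,w)$ is bisimilar to $\ell(w)\langle(M,v)_{v\in R(w)}\rangle$. ∎

The next definition is a recursive form of the usual Hintikka formulas.

**Definition 3.4.** For a label $a$, let $\hat a$ be the conjunction of literals describing $a$. For $S\subseteq Q$, let
$$\nabla S=\bigwedge_{q\in S}\Diamond X_q\;\wedge\;\Box\bigvee_{q\in S}X_q .$$
The *Hintikka system* of $P$ consists of the equations
$$X_q=\bigvee_{\delta(a,S)=q}(\hat a\wedge\nabla S)\qquad(q\in Q).$$
Let $\varphi_P$ be a ν-formula equivalent to $\bigvee_{q\in F}X_q$.

A map $\lambda$ from the worlds of a model to $Q$ is *consistent* if $\lambda(x)=\delta(\ell(x),\lambda(R(x)))$ for every world $x$. The map assigning to each world its type is consistent, but a model with cycles may admit other consistent maps.

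**Lemma 3.5.**

*(a) Every member of $P$ satisfies $\varphi_P$.*

*(b) Every pointed model of $\varphi_P$ is bisimilar to some $(N,x_0)$ that has a consistent map $\lambda$ with $\lambda(x_0)\in F$.*

*Proof.* (a) By Lemma 3.3, the sets $\{v\mid\mathrm{tp}(M,v)=q\}$ form a post-fixed point of the Hintikka system.

(b) Let $M,w\models X_{q_0}$ with $q_0\in F$. The worlds of $N$ are the pairs $(v,q)$ with $M,v\models X_q$, and $(v,q)$ has the label of $v$. For each such pair choose $S(v,q)\subseteq Q$ with
$$\delta(\ell(v),S(v,q))=q\quad\text{and}\quad M,v\models\nabla S(v,q).$$
There is an edge from the world $(v,q)$ to the world $(v',q')$ if $v'\in R(v)$ and $q'\in S(v,q)$.

By the $\Box$-conjunct of $\nabla S(v,q)$, every successor of $v$ lifts to a successor of $(v,q)$. Hence the first projection is a bisimulation. By the $\Diamond$-conjuncts, the second components of the successors of $(v,q)$ form exactly the set $S(v,q)$. Hence the second projection is consistent. Take $x_0=(w,q_0)$. ∎

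### 3.2 Control Graphs

A *control graph* is a pointed model over a single propositional variable. The worlds where this variable holds are called *exits*. Two kinds of control graph play a special role:

- $\mathrm{Path}_n$ has worlds $0,\dots,n$, edges $i\to i+1$, root $0$ and the single exit $n$.
- $\mathrm{Loop}$ has one world, which is its own successor and is not an exit.

Fix $(N,x_0)$ and a consistent map $\lambda$ with $\lambda(x_0)\in F$. We use a control graph to specify how long to follow $N$ before switching to the representatives named by $\lambda$.

**Definition 3.6.** Let $Z$ be the disjoint union of the models $M_q$, $q\in Q$. For a control graph $H$ with root $h_0$, the pointed model $N\otimes H$ consists of $Z$ and the worlds $(h,x)\in H\times N$. Its root is $(h_0,x_0)$, and $(h,x)$ has the label of $x$. For every edge $x\to x'$ of $N$, we add the following edges:

- $(h,x)\to(h',x')$, whenever $h$ is not an exit and $h\to h'$ in $H$;
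- $(h,x)\to w_{\lambda(x')}$, whenever $h$ is an exit.

**Lemma 3.7.** *Let $K=\{H\mid N\otimes H\in P\}$.*

*(a) For every $n$, we have $\mathrm{Path}_n\in K$ and $N\otimes\mathrm{Path}_n\rightleftharpoons_n(N,x_0)$.*

*(b) $\mathrm{Loop}\in K$ if and only if $(N,x_0)\in P$.*

*(c) $K$ is bisimulation-invariant.*

*(d) If $P$ is in monadic NP, then so is $K$.*

*Proof.* (a) No edge leaves $Z$, so $w_q$ still has type $q$ in $N\otimes\mathrm{Path}_n$. Lemma 3.3 and consistency now show, by downward induction on $i$, that $(i,x)$ has type $\lambda(x)$. In particular, the type of the root belongs to $F$. A second downward induction shows that $(i,x)$ is $(n-i)$-bisimilar to $x$.

(b) The model $N\otimes\mathrm{Loop}$ is the disjoint union of $N$ and $Z$, with root $x_0$.

(c) Given a bisimulation between $H$ and $H'$, relate $(h,x)$ to $(h',x)$ whenever $h$ is related to $h'$, and relate each world of $Z$ to itself. This is a bisimulation between $N\otimes H$ and $N\otimes H'$.

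(d) The finite models $N$ and $Z$ are fixed. A subset of $N\otimes H$ is given by $|N|$ subsets of $H$ and a subset of $Z$. Each existential set quantifier therefore becomes $|N|$ existential set quantifiers over $H$ and a finite disjunction. Each first-order quantifier becomes a finite disjunction or conjunction, over the elements of $Z$ and over $|N|$ quantifiers ranging over $H$. Atomic formulas become quantifier-free formulas. Since monadic NP is closed under finite disjunctions, the claim follows. ∎

### 3.3 From Paths to the Loop

The core of the proof is the following statement.

**Proposition 3.8.** *Let $K$ be a bisimulation-invariant class of control graphs in monadic NP. If $K$ contains $\mathrm{Path}_n$ for every $n$, then $K$ contains $\mathrm{Loop}$.*

We need two tools. The *girth* of a control graph is the length of a shortest cycle when edge directions are ignored. A self-loop counts as a cycle of length one, and a pair of opposite edges as a cycle of length two.

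Let $H$ and $H'$ have the same worlds, root and exits, and let $\chi$ be a colouring of these worlds. Call $H'$ a *$(\chi,t)$-variant* of $H$ if the following holds for every world $v$ and every colour $\gamma$: the numbers of $\gamma$-coloured successors of $v$ in $H$ and in $H'$ are equal or both at least $t$, and likewise for predecessors.

**Lemma 3.9 (Locality).** *For every class $K$ of control graphs in monadic NP, there are positive integers $c,t,g$ with the following property. Every $H\in K$ of girth greater than $g$ has a colouring $\chi$ with at most $c$ colours such that $K$ contains all $(\chi,t)$-variants of $H$ of girth greater than $g$.*

This is a Hanf-style consequence of first-order locality. Since our graphs have unbounded degree, we give the proof in Appendix A.

The second tool rests on the theorem of Erdős [8] that there are finite graphs whose girth and chromatic number both exceed any given bounds.

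**Lemma 3.10.** *For all positive integers $c,t,g$ there is a simple undirected graph $\Gamma$ on a set $\{1,\dots,m\}$, of girth greater than $g$, with the following property. Under every colouring with $c^2$ colours, some vertex has at least $t$ smaller neighbours and at least $t$ larger neighbours of its own colour.*

*Proof.* Choose $\Gamma$ with girth greater than $g$ and chromatic number greater than $2tc^2$. Suppose that some colouring has no vertex as required. Split each colour class into two parts: the vertices with fewer than $t$ smaller neighbours in the class, and the remaining vertices. The latter have fewer than $t$ larger neighbours in the class.

Greedy colouring, in increasing order for the first part and decreasing order for the second, properly colours each part with $t$ colours. So $\Gamma$ is $2tc^2$-colourable, a contradiction. ∎

*Proof of Proposition 3.8.* Take $c,t,g$ from Lemma 3.9 and $\Gamma$ from Lemma 3.10. Let $\Gamma$ have $m$ vertices and $f$ edges, and put
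$$b=g+2,\qquad d=c(t+f),\qquad n=c^2m .$$
We construct control graphs
$$\mathrm{Path}_{nb}\;\rightleftharpoons\;A\;\leadsto\;A'\;\rightleftharpoons\;B\;\leadsto\;B'\;\rightleftharpoons\;\mathrm{Loop},$$
where each $\leadsto$ is an application of Lemma 3.9.

**Step 1: Adding copies.** The graph $A$ has *hubs* $s_0,\dots,s_n$. For each $i<n$, it has $d$ internally disjoint directed paths of length $b$ from $s_i$ to $s_{i+1}$. The root is $s_0$, and the only exit is $s_n$.

The *level* of a world is its distance from $s_0$ in $A$. The level map is a bisimulation onto $\mathrm{Path}_{nb}$, so $A\in K$. Moreover, $A$ has girth greater than $g$. Let $\chi$ be the colouring provided by Lemma 3.9.

**Step 2: Redirecting copies.** For each $i<n$, some colour $\gamma_i$ occurs on at least $t+f$ of the $d$ successors of $s_i$. The pair $(\chi(s_i),\gamma_i)$ takes at most $c^2$ values. Hence it has the same value for some indices $i_1<\dots<i_m<n$. Write $\gamma$ for the common value of the $\gamma_{i_j}$.

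For every edge $\{j,k\}$ of $\Gamma$ with $j<k$, choose a $\gamma$-coloured successor $z_{jk}$ of $s_{i_j}$, using distinct worlds for distinct edges. Replace the edge $s_{i_j}\to z_{jk}$ by $s_{i_k}\to z_{jk}$. Call the result $A'$.

The graph $A'$ is a $(\chi,t)$-variant of $A$:

- The unique predecessor of $z_{jk}$ is replaced by one of the same colour.
- Each hub $s_{i_j}$ loses at most $f$ successors. All successors it loses or gains have colour $\gamma$, and it has at least $t$ successors of this colour before and after the change.
- No other count changes.

Every cycle in $A'$ contains a complete hub-to-hub path of length $b$, so $A'$ has girth greater than $g$. Thus $A'\in K$.

**Step 3: Removing the copies.** Let $u_j=b\,i_j$ be the level of $s_{i_j}$. Define $B$ by adding to $\mathrm{Path}_{nb}$ the *back edges*
$$u_k\to u_j+1\qquad\text{for every edge }\{j,k\}\text{ of }\Gamma\text{ with }j<k .$$

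The hub $s_{i_k}$ is the only world of level $u_k$. Its successors in $A'$ occupy exactly the level $u_k+1$ and the levels $u_j+1$ for the smaller neighbours $j$ of $k$. Every other world, except the exit, has a successor and has all its successors on the next level. Therefore the level map is a bisimulation from $A'$ onto $B$, and $B\in K$.

We check that $B$ has girth greater than $g$. The stretch of the path from $u_j+1$ to $u_{j+1}$ has length at least $b-1>g$, and its interior worlds have degree two. The stretches before $u_1$ and after $u_m+1$ lie on no cycle. A cycle of length at most $g$ could therefore use only back edges and the edges $u_j\to u_j+1$.

The latter edges form a matching. Contracting them turns the back edges bijectively into the edges of $\Gamma$. Our cycle would thus give a nonempty closed walk in $\Gamma$ of length at most $g$ without repeated edges, which is impossible.

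**Step 4: Cutting the path.** Apply Lemma 3.9 to $B$, obtaining a new colouring $\chi'$. Colour each vertex $j$ of $\Gamma$ by the pair $(\chi'(u_j),\chi'(u_j+1))$. Choose $j$ as in Lemma 3.10, and obtain $B'$ by deleting the edge $u_j\to u_j+1$.

The $t$ smaller neighbours $i$ of $j$ leave $u_j$ with $t$ successors $u_i+1$ of colour $\chi'(u_j+1)$. The $t$ larger neighbours $k$ leave $u_j+1$ with $t$ predecessors $u_k$ of colour $\chi'(u_j)$. So $B'$ is a $(\chi',t)$-variant of $B$. Deleting an edge does not decrease the girth, and hence $B'\in K$.

All back edges lead to smaller numbers, so the worlds reachable from the root of $B'$ are $0,\dots,u_j$. None of them is an exit. Each has a successor, in the case of $u_j$ because $t\ge1$. Therefore $B'\rightleftharpoons\mathrm{Loop}$, and $\mathrm{Loop}\in K$. ∎

The idea in Step 4, deleting an edge from a path with many back edges, is due to Ajtai and Fagin [1]; see also Arora and Fagin [3]. They choose the back edges at random, whereas we take them from $\Gamma$. Large-girth constructions play a related role in the work of Feder and Vardi [10].

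The Ajtai–Fagin argument alone does not give Proposition 3.8, because we are only told that $K$ contains paths. Steps 1–3 show that invariance forces $K$ to contain a graph to which the deletion argument applies.

### 3.4 Proof of Theorem 3.1

#### 3.4.1 Proof of the implications (i) → (ii) and (i) → (iii)

Let $P$ be defined by the variable $X_i$ of a system of equations. Then $(M,w)\in P$ if and only if some post-fixed point $\bar A$ has $w\in A_i$. By the standard translation of modal logic into first-order logic, this is a monadic NP condition, and in particular an MSO condition.

If $(M,w)\notin P$, then $(M,w)$ falsifies some approximant $X_i^k$. This modal formula holds in every member of $P$. Taking its modal depth in Definition 2.1 shows that $P$ is closed, and hence bisimulation-invariant. ∎

#### 3.4.2 Proof of the implications (ii) → (i) and (iii) → (i)

Under either hypothesis, $P$ is MSO-definable and bisimulation-invariant. We show that $\varphi_P$ expresses $P$. Every member of $P$ satisfies $\varphi_P$ by Lemma 3.5(a).

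Conversely, let $M,w\models\varphi_P$, and take $(N,x_0)$ and $\lambda$ from Lemma 3.5(b). It suffices to prove $(N,x_0)\in P$.

Under (iii), Lemma 3.7(a) provides, for every $n$, a member of $P$ that is $n$-bisimilar to $(N,x_0)$. Since $P$ is closed, $(N,x_0)\in P$.

Under (ii), the class $K$ of Lemma 3.7 is bisimulation-invariant, is in monadic NP, and contains every $\mathrm{Path}_n$. By Proposition 3.8 it contains $\mathrm{Loop}$. Lemma 3.7(b) gives $(N,x_0)\in P$. ∎

#### 3.4.3 Proof of effectiveness

Let $\Phi$ be the given sentence. By the proof of Lemma 3.3, we can compute an upper bound on $|Q|$ from the quantifier rank of $\Phi$. We can therefore list all formulas of the shape in Definition 3.4 within this bound, for all choices of $\delta$ and $F$. At least one of them is equivalent to $\Phi$ over finite models.

As long as the list contains two inequivalent formulas, find a finite model on which they differ, and discard the one that disagrees with $\Phi$ on this model. Decidability and the finite model property of the μ-calculus make this step effective. A correct formula is never discarded. When the process stops, all remaining formulas are equivalent, so all are correct. ∎

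## 4 Consequences for Other Modal Logics

### 4.1 The Modal μ-Calculus

Küsters and Wilke [14] proved that it is EXPTIME-complete to decide whether a μ-calculus formula is equivalent to one without greatest fixed points. By negation, the same holds for equivalence to a ν-formula.

**Theorem 4.1.** *The finite models of a μ-calculus formula $\varphi$ form a class in monadic NP if and only if $\varphi$ is equivalent, over all models, to a ν-formula. Deciding this is EXPTIME-complete.*

*Proof.* The finite models of $\varphi$ form a bisimulation-invariant class. By Theorem 3.1, it is in monadic NP exactly when $\varphi$ agrees with a ν-formula on finite models. By the finite model property, two μ-calculus formulas that agree on finite models agree on all models. The complexity statement now follows from [14]. ∎

In concrete cases, a lower bound follows by exhibiting a failure of closedness. Consider reachability of $p$, well-foundedness, or the existence of a path that visits $p$ infinitely often. Each fails on a one-world loop without $p$. For every $k$, each holds in a model that is $k$-bisimilar to this loop. So none of them is in monadic NP.

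### 4.2 Basic Modal Logic

Rosen's theorem [17] assumes first-order definability. This assumption can be weakened to membership in monadic NP ∩ monadic co-NP, a strictly larger class that contains undirected reachability, for example.

**Theorem 4.2.** *Let $P$ and $P'$ be disjoint bisimulation-invariant properties in monadic NP. Then some modal formula holds throughout $P$ and fails throughout $P'$. Consequently, the bisimulation-invariant properties in monadic NP ∩ monadic co-NP are exactly the modally definable ones.*

*Proof.* Combine the Hintikka systems of $P$ and $P'$, using disjoint variables, and write $X=\alpha_X$ for the resulting equations. Put
$$U_k(M,v)=\{X\mid M,v\models X^k\}.$$
Let $\mathcal S_k$ be the family of all subsets of sets of the form $U_k(M,v)$. These finite families decrease with $k$, so we may fix $k$ with $\mathcal S_k=\mathcal S_{k+1}$.

We turn $\mathcal S_k$ into a model. For each $U\in\mathcal S_k$, choose $(M_U,v_U)$ with $U\subseteq U_{k+1}(M_U,v_U)$. Give $U$ the label of $v_U$, and let its successors be the sets $U_k(M_U,v)$ for $v\in R(v_U)$.

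Interpret each $X$ by $\{U\mid X\in U\}$. The truth of $\alpha_X$ at a world depends only on its label and on the sets of variables true at its successors. If $X\in U$, then $v_U$ satisfies $\alpha_X[\bar X^k/\bar X]$, and so $U$ satisfies $\alpha_X$. Our interpretation is thus a post-fixed point. Hence every $U$ satisfies all its members under the greatest solution.

By Section 3.4.2, the formulas $\varphi_P$ and $\varphi_{P'}$ define $P$ and $P'$. As these are disjoint, no $U\in\mathcal S_k$ contains both a disjunct $X_q$ of $\varphi_P$ and a disjunct of $\varphi_{P'}$. Since every variable implies its approximants, the modal formula $\bigvee_{q\in F}X_q^k$ holds throughout $P$ and fails throughout $P'$.

For the last assertion, take $P'$ to be the complement of $P$. Conversely, modal formulas are bisimulation-invariant and first-order definable. ∎

### 4.3 Team Semantics

A *team* is a nonempty set $T$ of worlds, represented by a unary predicate in place of the root. Two teams are bisimilar if every world of either is bisimilar to a world of the other, and $k$-bisimilarity of teams is defined in the same way.

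We use the following result of [13], stated there for models of arbitrary size. Modal team logic MTL expresses exactly the team properties that are invariant under $k$-bisimulation for some $k$, and all of these are first-order definable.

**Theorem 4.3.** *Let $P$ be a class of finite models with teams.*

*(a) $P$ is bisimulation-invariant and in monadic NP if and only if it is a finite union of classes of the following form, where $\Sigma$ is a finite set of ν-formulas: every formula of $\Sigma$ holds at some world of $T$, and every world of $T$ satisfies some formula of $\Sigma$.*

*(b) $P$ is bisimulation-invariant and in monadic NP ∩ monadic co-NP if and only if it is expressible in MTL over finite models.*

*Proof.* The implications from right to left follow from Theorem 3.1 and from [13], respectively. For the other direction, let
$$P^\dagger=\{(M,w)\mid R(w)\neq\emptyset\text{ and }(M,R(w))\in P\}.$$
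This property is bisimulation-invariant. It inherits membership in monadic NP, and in monadic co-NP, from $P$.

Let $M^T$ be $M$ with a new root whose label is empty and whose successors are the worlds of $T$. By invariance, $(M,T)\in P$ if and only if $M^T\in P^\dagger$.

For (a), use the Hintikka system of $P^\dagger$. The new root satisfies $\varphi_{P^\dagger}$ exactly when it satisfies $\nabla S$ for some $S$ with $\delta(\emptyset,S)\in F$. Adding the root does not affect the truth of any $X_q$ at the old worlds. This gives the stated form, with $\Sigma=\{X_q\mid q\in S\}$.

For (b), Theorem 4.2 shows that $P^\dagger$ is defined by a modal formula, say of depth $k$. If two teams are $k$-bisimilar, then so are the corresponding new roots. Thus $P$ is invariant under $k$-bisimulation among finite models. Apply [13] to the class of all models with teams, finite or infinite, that are $k$-bisimilar to a member of $P$. ∎

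## 5 Conclusion

Over finite models, the bisimulation-invariant fragments now line up as follows:

- First-order logic corresponds to modal logic [17]. By Theorem 4.2, so does monadic NP ∩ monadic co-NP.
- By Theorem 3.1, monadic NP corresponds to the ν-fragment. Dually, monadic co-NP corresponds to the fragment with only least fixed points.
- MSO corresponds to the full μ-calculus [6].

Unbounded degree is essential to Theorem 3.1, since directed reachability is in monadic NP on every class of bounded degree [1]. Our argument leaves the following questions open.

1. Over arbitrary structures, the second existential level of the monadic hierarchy corresponds to the νμ-level of the μ-calculus [11]. Does this also hold over finite structures?
2. Which monadic NP properties are invariant under two-way bisimulation? They include undirected reachability, so greatest fixed points alone cannot suffice.
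3. Does Theorem 3.1 remain true if monadic NP has access to a built-in linear order?

## A Locality of Monadic NP

We derive Lemma 3.9 from the following normal form.

**Theorem A.1** (Schwentick and Barthelmann [18]). *Every first-order sentence over a finite relational signature is equivalent to a sentence $\exists x_1\dots\exists x_l\,\forall y\,\theta$ in which, for some $r$, all quantifiers of $\theta$ are restricted to elements at distance at most $r$ from $y$ in the Gaifman graph.*

*Proof of Lemma 3.9.* Represent the root by a unary predicate. By Theorem A.1, the class $K$ is defined by a sentence $\exists\bar X\,\exists x_1\dots\exists x_l\,\forall y\,\theta$, with $\theta$ and $r$ as above. Let $s$ be the nesting depth of the restricted quantifiers in $\theta$, and put $t=s+1$ and $g=2r+1$.

**The colouring.** Let $H\in K$ have girth greater than $g$, and fix witnesses $\bar X$ and $a_1,\dots,a_l$. The initial colour $\chi_0(v)$ records:

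- whether $v$ is the root, whether it is an exit, and which of the sets $\bar X$ contain it;
- for each $i$, whether $v=a_i$, whether $a_i\to v$, and whether $v\to a_i$.

Let $\chi_{k+1}(v)$ consist of $\chi_k(v)$ together with the numbers of successors and predecessors of $v$ of each $\chi_k$-colour, counted up to $t$. Put $\chi=\chi_r$. The number of possible colours has a bound $c$ that depends only on the sentence.

Let $H'$ be a $(\chi,t)$-variant of $H$ of girth greater than $g$. Define colourings $\chi'_k$ of $H'$ in the same way, from the same witnesses. The colour $\chi$ identifies each $a_i$, so the edges incident with $a_i$ are the same in both graphs. Hence $\chi'_0=\chi_0$.

For $k\le r$, the colouring $\chi$ refines $\chi_k$. Counts up to $t$ for the finer colouring determine the counts up to $t$ for the coarser one. By induction, $\chi'_k=\chi_k$ for all $k\le r$.

**The colour determines the local theory.** In a graph of girth greater than $2r+1$, every ball of radius $r$ is a tree when directions are ignored. We claim that $\chi_r(v)$ determines the first-order theory, up to rank $s$, of the $\chi_0$-coloured ball of radius $r$ with distinguished centre $v$.

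We use a standard Ehrenfeucht–Fraïssé fact. The rank-$s$ theory of a rooted tree is determined by the colour of its root and by the number, counted up to $s$, of immediate subtrees with each rank-$s$ theory and each direction of the connecting edge.

For adjacent worlds $u,v$ and $k<r$, let $T_k(u,v)$ be the tree rooted at $u$ that consists of the worlds reached by undirected paths of length at most $k$ avoiding $v$. We show by induction on $k$ that its rank-$s$ theory is determined by $\chi_k(u)$, $\chi_k(v)$ and the direction of the edge between $u$ and $v$.

This is clear for $k=0$. For $k>0$, the children of $u$ are its neighbours other than $v$. The given data determine their number in each direction and each $\chi_{k-1}$-colour, up to $t-1=s$. By induction, the direction and colour of a child $u'$, together with $\chi_{k-1}(u)$, determine the theory of $T_{k-1}(u',u)$. The fact above completes the induction.

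Applying the fact once more, to $v$ and the trees $T_{r-1}(u,v)$, proves the claim. For $r=0$ the claim is immediate.

**Conclusion.** Each world $v$ has the same rank-$s$ theory of its coloured $r$-ball in $H$ and in $H'$. Atoms of $\theta$ that relate some $a_i$ to an element of the ball can be read from $\chi_0$. Atoms involving only $a_1,\dots,a_l$ have the same value in both graphs. Hence $\theta(\bar a,v)$, which holds in $H$, also holds in $H'$. This is true for every $v$, so $H'\in K$. ∎
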